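\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
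\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\intd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\title{Pairwise independent joinings of measurably distal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every pairwise independent joining of ergodic, measurably distal systems is relatively independent over their pro-nilfactors. This is the analogue for three or more systems of Berg's theorem that Kronecker factors decide disjointness from a distal system, and it solves the distal counterpart of the pairwise independence problem of del Junco and Rudolph. Two of the systems may be arbitrary ergodic systems. It follows that the pro-nilfactor of a distal system can be characterized by joinings alone. We also obtain a pointwise convergence theorem for multiple ergodic averages of non-commuting distal transformations.
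\end{abstract}

\tableofcontents

\section{Introduction}

In this paper a \define{system} is a triple $\bX=(X,T,\mu)$ in which $T$ is a homeomorphism of a compact metric space $X$ and $\mu$ is an invariant Borel probability measure. A \define{joining} of systems $\bX_1,\dots,\bX_k$ is a measure on $X_1\times\dots\times X_k$ that is invariant under the product transformation and has marginals $\mu_1,\dots,\mu_k$. It is \define{pairwise independent} if its projection to $X_i\times X_j$ is $\mu_i\otimes\mu_j$ whenever $i\ne j$. Two systems are \define{disjoint} if they have no joining besides the product. When he introduced this notion, Furstenberg \cite{Fur67} asked whether a system disjoint from two others is disjoint from their product. Generic rotations by $\alpha$, $\beta$ and $\alpha+\beta$ show that it need not be. One is left with the problem of describing all the ways in which pairwise independent systems can be dependent.

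Positive entropy provides many such ways, so the interest lies in zero entropy. Following del Junco and Rudolph \cite{dJR87}, a weakly mixing system is called \define{PID} (pairwise independently determined) if all of its pairwise independent self-joinings are product measures. They asked whether every weakly mixing system of zero entropy is PID. Host \cite{Hos91} proved this for singular spectrum and Ryzhikov \cite{Ryz93} for mixing systems of finite rank. The question is still open, although Rokhlin's problem on multiple mixing, which motivated it, has recently been solved \cite{OAI26}. See \cite{Kou26} for its present status.

We consider the other half of the Furstenberg--Zimmer dichotomy. An ergodic system is \define{measurably distal}, or just distal, if it is built from the one-point system by a transfinite tower of compact extensions. For two systems, dependence is governed by rotations.

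\begin{theorem}[Berg \cite{Ber71,Ber72}]\label{thm:berg}
Two ergodic systems, one of which is distal, are disjoint if and only if they have no common eigenvalue other than $1$.
\end{theorem}

Moreira, Richter and Robertson \cite{MRR23} extended this to actions of countable groups, in the following form: a joining of a distal system with any other system is the product as soon as it makes the two Kronecker factors independent. By induction, a joining of $k$ distal systems is the product when the $k$ Kronecker factors are jointly independent. This says nothing about the structure of a pairwise independent joining that is not the product, and for $k\geq3$ rotations are not enough to describe it.

Write $\cZ_m(\bX)$ for the $m$-th Host--Kra factor of $\bX$, and call
$\cZ_\infty(\bX)=\bigvee_m\cZ_m(\bX)$ the \define{pro-nilfactor}. For ergodic $\bX$ it is the factor generated by all factors that are nilsystems \cite{HK05}. An ergodic system equal to its pro-nilfactor is a \define{pro-nilsystem}. A joining $\lambda$ is \define{relatively independent} over factors $\cY_i$ of $\bX_i$ if
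\[
\int f_1\otimes\dots\otimes f_k\intd\lambda=\int\E(f_1|\cY_1)\otimes\dots\otimes\E(f_k|\cY_k)\intd\lambda
\]
for all bounded $f_1,\dots,f_k$. Our main result says that nilsystems are the only obstruction to independence.

\begin{theorem}\label{thm:main}
Let $\bX_1,\dots,\bX_k$ be ergodic systems, all but at most two of which are distal. Every pairwise independent joining of them is relatively independent over $\cZ_\infty(\bX_1),\dots,\cZ_\infty(\bX_k)$.
\end{theorem}

The joining need not be ergodic. No factor $\cZ_m$ with finite $m$ can replace $\cZ_\infty$, even for $k=3$, and ``two'' cannot be replaced by ``three'' (Subsection~\ref{sec:examples}).

Host and Kra \cite{HK05} and Ziegler \cite{Zie07} proved that nilfactors control certain special joinings, such as the self-joinings attached to cubes and to arithmetic progressions. These are invariant under further transformations besides the diagonal one, and the extra invariance is what makes the van der Corput argument work. In Theorem~\ref{thm:main} there is no extra invariance. Nor does any generalized von Neumann inequality lie behind it: Example~\ref{ex:zech} rules one out already for finite rotations.

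The proof gives a more general statement, which contains Theorem~\ref{thm:main} because the one-point system is PID.

\begin{theorem}\label{thm:general}
The conclusion of Theorem~\ref{thm:main} holds if all but at most two of the ergodic systems $\bX_i$ are distal extensions of PID systems.
\end{theorem}

By Host's theorem this covers all ergodic distal extensions of weakly mixing systems with singular spectrum. When the extensions are themselves weakly mixing, one recovers the known fact that the PID property lifts through them \cite{dJR87,GHSY18}. We prove nothing new about the weakly mixing problem itself.

The first consequence is a form of Berg's theorem for any number of systems.

\begin{corollary}\label{cor:berg}
Let $\bX_1,\dots,\bX_k$ be ergodic systems, all but at most one of which are distal, and suppose that no two have a common eigenvalue other than $1$. Then restriction is a bijection from the joinings of $\bX_1,\dots,\bX_k$ to the joinings of their pro-nilfactors.
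\end{corollary}

The second describes nilpotent structure without mentioning groups, cubes or averages. Its second part identifies the distal systems for which Furstenberg's question can fail in the way that it does for rotations.

\begin{corollary}\label{cor:char}
Let $\bX$ be an ergodic distal system.
\begin{enumerate}[label=(\roman*),nosep]
\item $\cZ_\infty(\bX)$ is the smallest factor over which all pairwise independent self-joinings of $\bX$ are relatively independent.
\item If $\bX$ is a factor of a product $\bY_1\times\bY_2$ of ergodic systems and is independent of each coordinate, as happens when it is disjoint from both, then $\bX$ is a pro-nilsystem.
\end{enumerate}
\end{corollary}

Finally we give an application of Wiener--Wintner type.

\begin{theorem}\label{thm:pointwise}
Let $\bX_i=(X_i,T_i,\mu_i)$ be as in Corollary~\ref{cor:berg} and let $f_i\in L^\infty(\mu_i)$. There are conull sets $X_i'\subset X_i$ such that
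\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^Nf_1(T_1^nx_1)\cdots f_k(T_k^nx_k)
\]
exists for every $(x_1,\dots,x_k)\in X_1'\times\dots\times X_k'$, and is unchanged when each $f_i$ is replaced by $\E(f_i|\cZ_\infty(\bX_i))$.
\end{theorem}

If the $T_i$ act on one probability space, this gives almost everywhere convergence of the averages of $f_1(T_1^nx)\cdots f_k(T_k^nx)$ with no commutativity assumption. Convergence was known when the Kronecker factors are jointly disjoint, in which case the limit is the product of the integrals (see \cite{BS22}, and \cite{LRR03} for two systems).

The proof of Theorem~\ref{thm:main} reduces to the cocycle equation $TF=\rho_1\cdots\rho_kF$ on a joining of pro-nilsystems. The new ingredient is a local rigidity property of this equation, Proposition~\ref{prop:local}, which takes the place of the van der Corput argument. Several other steps adapt existing ideas. The use of Mackey groups follows \cite{dJR87,FW96}. Differentiating a cocycle along small translations goes back to Conze and Lesigne \cite{CL88}, and the action of lifted translations on the faces of a cube comes from \cite{HK05}. The passage from compact to distal extensions is a relative version of the theorem of \cite{MRR23}.

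\paragraph{Structure of the paper:}
Section~\ref{sec:prelims} collects what we need about cocycles, Host--Kra factors and compact extensions. Local rigidity is proved in Section~\ref{sec:local} and used in Section~\ref{sec:equation} to solve the cocycle equation. Section~\ref{sec:main} contains the proofs of Theorem~\ref{thm:general} and the corollaries, followed by three examples. Theorem~\ref{thm:pointwise} is proved in Section~\ref{sec:pointwise}, and Section~\ref{sec:questions} lists some questions.

\section{Preliminaries}\label{sec:prelims}

\subsection{Joinings and cocycles}

We denote all transformations by $T$, write $Tf=f\circ T$, and identify factors with invariant $\sigma$-algebras. The full $\sigma$-algebra of $\bX$ is $\cX$. A joining $\lambda$ is itself a system, and we regard functions and factors of its coordinates as functions and factors of $\lambda$. Norms without a subscript are $L^2$ norms.

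A joining is \define{bounded} if there is a constant $C_0$ such that its projection to $X_i\times X_j$ is at most $C_0\,\mu_i\otimes\mu_j$ for all $i\neq j$. If $\lambda$ is a bounded joining of ergodic systems and $E$ is an invariant set of positive measure, then $\lambda(\cdot|E)$ is again a bounded joining. Indeed, its marginals are invariant and absolutely continuous with respect to the ergodic measures $\mu_i$.

Let $\SS$ be the unit circle. A \define{cocycle} is a measurable function $\rho$ with values in $\SS$, and we put $\rho^{(n)}=\rho\cdot T\rho\cdots T^{n-1}\rho$. For $\SS$-valued $f$ let $\partial f=Tf/f$. Two cocycles are \define{cohomologous} if their ratio has this form. We use several times that, for a factor $\cY$,
\begin{equation}\label{eq:eigen}
\text{if $\partial f$ is $\cY$-measurable then $\bar f\,\E(f|\cY)$ is invariant.}
\end{equation}

\begin{lemma}\label{lem:criterion}
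Let $\rho$ be a cocycle on an ergodic system and let $\cY$ be a factor. If $\|\E(\rho^{(n)}|\cY)\|^2\geq3/4$ for all $n\geq0$, then $\rho$ is cohomologous to a $\cY$-measurable cocycle.
\end{lemma}

\begin{proof}
Let $z\mapsto\mu_z$ be the disintegration over $\cY$. By the mean ergodic theorem on the relatively independent square, the averages of $\rho^{(n)}(x)\overline{\rho^{(n)}(x')}$ converge in $L^2$ to a function $Q$ with
\[
Q(x,x')=\rho(x)\overline{\rho(x')}\,Q(Tx,Tx').
\]
For almost every $z$ it is the kernel of an operator $Q_z$ on $L^2(\mu_z)$. This operator is a limit of averages of rank one projections, so it is positive and has trace at most $1$. The unitary $\psi\mapsto\rho\cdot T\psi$ from $L^2(\mu_{Tz})$ to $L^2(\mu_z)$ conjugates $Q_{Tz}$ to $Q_z$, so $\|Q_z\|$ is constant. The mean of $\langle Q_z1,1\rangle$ is at least $3/4$. Hence the top eigenvalue of $Q_z$ is at least $3/4$, and is therefore simple.

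Choose a measurable function $\phi$ that restricts to a unit top eigenvector on almost every fibre. Then $\rho\cdot T\phi=\rho'\phi$ for a $\cY$-measurable cocycle $\rho'$. So $|\phi|$ is invariant, hence equal to $1$, and $\rho'=\rho\,\partial\phi$.
\end{proof}

\subsection{The Host--Kra factors}

Let $\bX$ be a system, not necessarily ergodic. Put $X^{[d]}=X^{\{0,1\}^d}$, with the diagonal transformation. Let $\mu^{[0]}=\mu$, and let $\mu^{[d+1]}$ be the relatively independent square of $\mu^{[d]}$ over its invariant $\sigma$-algebra. For bounded $f$ and $d\geq1$ define
\[
\Delta^df(\mathbf x)=\prod_{\omega\in\{0,1\}^d}\mathcal C^{|\omega|}f(x_\omega),\qquad
\|f\|_{U^d}^{2^d}=\int\Delta^df\intd\mu^{[d]},
\]
where $\mathcal C$ is complex conjugation, or inversion for functions with values in an abelian group. The following facts are from \cite[Sections~3--6, 9 and 13]{HK05}. For the non-ergodic setting see \cite{HK18} or \cite{CFH11}.

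\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item\label{H1} There are increasing factors $\cZ_m(\bX)$, $m\geq0$, such that $\E(f|\cZ_m(\bX))=0$ if and only if $\|f\|_{U^{m+1}}=0$. The factor $\cZ_0$ is the invariant $\sigma$-algebra, and for ergodic systems $\cZ_1$ is the Kronecker factor. If $\bY$ is a factor of $\bX$ then $\cZ_m(\bY)=\cZ_m(\bX)\cap\cY$, and $\E(f|\cZ_m(\bX))=\E(f|\cZ_m(\bY))$ for $f\in L^2(\cY)$. A system has \define{order $m$} if it equals its factor $\cZ_m$. In particular, joinings of systems of order $m$ have order $m$.

\item\label{H2} The measure $\mu^{[d]}$ is invariant under permutations of the $d$ coordinates of the cube, and its marginal on any $l$-dimensional face is $\mu^{[l]}$. It projects to the corresponding measure of any factor, and it is the average of the corresponding measures of the ergodic components.

\item\label{H3} For $h\in\Z^d$ let $\mu_h$ be the image of $\mu$ under $x\mapsto(T^{\omega\cdot h}x)_\omega$. The average of $\mu_h$ over $h\in\{1,\dots,H\}^d$ converges weak$^*$ to $\mu^{[d]}$ as $H\to\infty$.

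\item\label{H4} An ergodic system $\bY$ of order $m\geq1$ has the form $Z\times A$ with $T(z,a)=(Tz,\sigma(z)a)$, where $\bZ$ is the factor $\cZ_{m-1}(\bY)$ and $A$ is a compact abelian group. The group $A$ is connected if $m\geq2$. The measure $\mu^{[m]}$ is invariant under translation of the $A$-coordinate at any single vertex, and $\Delta^m\sigma=T\Theta/\Theta$ for some measurable $\Theta:Z^{[m]}\to A$.
\end{enumerate}

Suppose that $\bX$ is ergodic. Then $(\mu\otimes\mu)^{[d]}=\mu^{[d+1]}$. Applying \ref{H3} to $\bX\times\bX$ and permuting coordinates gives
\begin{equation}\label{eq:second}
\lim_{H\to\infty}\frac1{H^d}\sum_{h\in\{1,\dots,H\}^d}\Big|\int\Phi\intd\mu_h\Big|^2=\big\|\E\big(\Phi\,|\,\cZ_0(\mu^{[d]})\big)\big\|^2
\end{equation}
for continuous $\Phi$ on $X^{[d]}$, and by approximation for $\Phi=\Delta^df$. By \ref{H3} and the Cauchy--Schwarz inequality, on a product of two ergodic systems we have
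\begin{equation}\label{eq:tensor}
\|f\otimes g\|_{U^d}\leq\|f\|_{U^{d+1}}\|g\|_{U^{d+1}},\qquad\|f\otimes\bar f\|_{U^d}=\|f\|_{U^{d+1}}^2 .
\end{equation}

\subsection{Compact extensions and distal systems}

Let $\cY$ be a factor of a system $\bX$, again not necessarily ergodic. A bounded function $f$ is \define{weakly mixing over $\cY$} if
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\|\E(\bar f\cdot T^nf|\cY)\|^2=0.
\]
We need two standard facts. For the first see \cite{Fur77,EHK24}, and for the second see \cite{Zim76,FW96,Gla03}.

\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item\label{C1} The closed span of the finitely generated invariant $L^\infty(\cY)$-submodules of $L^2(\cX)$ is $L^2(\cK(\cX|\cY))$ for a factor $\cK(\cX|\cY)\supset\cY$. A bounded function is orthogonal to it if and only if it is weakly mixing over $\cY$. Clearly $\cK(\cX|\cY)$ increases with both $\cX$ and $\cY$. The extension is \define{compact} if $\cK(\cX|\cY)=\cX$.

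\item\label{C2} An ergodic compact extension of $\bY$ is a factor, over $\bY$, of an ergodic \define{group extension} $Y\times K$, with $K$ a compact metrizable group and $T(y,t)=(Ty,\sigma(y)t)$. An ergodic group extension is also a group extension of every intermediate factor. If $\xi$ is any ergodic measure for a skew product of this form, then there is a closed subgroup $M\leq K$ such that the conditional measures of $\xi$ over $Y$ are Haar measures on cosets of $M$.
\end{enumerate}

An ergodic system $\bX$ is a \define{distal extension} of a factor $\cY$ if there is an increasing family of factors $\cD_\alpha$, indexed by a countable ordinal, that begins with $\cD_0=\cY$ and ends with $\cX$, in which $\cD_{\alpha+1}$ is a compact extension of $\cD_\alpha$ and $\cD_\alpha=\bigvee_{\beta<\alpha}\cD_\beta$ at limit ordinals. It is distal when $\cY$ is trivial.

\section{Local rigidity of the cocycle equation}\label{sec:local}

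In this section $\lambda$ is a bounded joining of ergodic systems $\bY_1,\dots,\bY_k$. We write $\cU_m(\bY_i)$ and $\cU_m(\lambda)$ for the groups of $\SS$-valued functions that are measurable with respect to $\cZ_m(\bY_i)$ and $\cZ_m(\lambda)$. Thus $\cU_0(\bY_i)$ consists of the constants. Distances are taken in $L^2$.

\begin{proposition}\label{prop:local}
There is $\epsilon>0$, depending only on $\lambda$, with the following property. Let $m\geq0$, let $\rho_i$ be a cocycle on $\bY_i$ for each $i$, and let $F$ be an $\SS$-valued function with $\partial F=\rho_1\cdots\rho_k$ almost everywhere for $\lambda$. If
\[
\dist(F,\cU_m(\lambda))<\epsilon\qquad\text{and}\qquad\dist(\rho_i,\cU_m(\bY_i))<\epsilon\quad(1\leq i\leq k),
\]
then each $\rho_i$ is cohomologous to an element of $\cU_m(\bY_i)$.
\end{proposition}

The reason is that pairwise independence controls both the linear and the quadratic terms when a product of functions is expanded. For a tuple $u=(u_1,\dots,u_k)$ of functions $u_i:Y_i\to\SS$ put
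\[
\delta_m(u)=\Big(\sum_i\dist(u_i,\cU_m(\bY_i))^2\Big)^{1/2},\qquad
\eta_m(u)=\dist\big(u_1\cdots u_k,\,L^2(\cZ_m(\lambda))\big).
\]

\begin{lemma}\label{lem:gap}
There is $C$, depending only on $\lambda$, such that for every tuple $u$
\begin{align*}
\delta_m(u)&\leq C\big(\eta_m(u)+\delta_m(u)^2\big)\qquad(m\geq1),\\
\delta_0(u)&\leq C\Big(\eta_0(u)+\sum_i\|Tu_i-u_i\|+\delta_0(u)^2\Big).
\end{align*}
\end{lemma}

\begin{proof}
Write $\E(u_i|\cZ_m(\bY_i))=r_ib_i$ with $0\leq r_i\leq1$ and $b_i\in\cU_m(\bY_i)$. Then $b_i$ is a closest point to $u_i$ in $\cU_m(\bY_i)$. Put
\[
v_i=u_i/b_i-1,\qquad a_i=v_i-\E(v_i|\cZ_m(\bY_i)).
\]
We have $\|v_i\|^2=2\int(1-r_i)$ and $\|a_i\|^2=\int(1-r_i^2)$, so
\begin{equation}\label{eq:compare}
\delta_m(u)^2=\sum_i\|v_i\|^2\leq2\sum_i\|a_i\|^2.
\end{equation}
Since $|1+v_i|=1$, telescoping gives
\[
\frac{u_1\cdots u_k}{b_1\cdots b_k}=1+\sum_iv_i+R,\qquad|R|\leq\sum_{i<j}|v_i||v_j|.
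\]
Boundedness of $\lambda$ gives $\|v_iv_j\|\leq\sqrt{C_0}\|v_i\|\|v_j\|$, so $\|R\|\leq k\sqrt{C_0}\,\delta_m(u)^2$. Now project onto the orthogonal complement of $L^2(\cZ_m(\lambda))$. By \ref{H1} the image of $v_i$ is $a_i$, and the projection commutes with multiplication by $b_1\cdots b_k$. Hence
\begin{equation}\label{eq:linear}
\Big\|\sum_ia_i\Big\|_{L^2(\lambda)}\leq\eta_m(u)+k\sqrt{C_0}\,\delta_m(u)^2.
\end{equation}

For $i\neq j$ the projection of $\lambda$ to $Y_i\times Y_j$ has a bounded density $p_{ij}$. It is invariant, and so is measurable with respect to the product of the Kronecker factors. If $m\geq1$, the functions $a_i$ are therefore pairwise orthogonal in $L^2(\lambda)$, and the first inequality follows from \eqref{eq:compare} and \eqref{eq:linear}.

If $m=0$ then $b_i$ is constant and $\|Ta_i-a_i\|=\|Tu_i-u_i\|$. So it suffices to find $C'$ such that
\[
\Big(\sum_i\|a_i\|^2\Big)^{1/2}\leq C'\Big(\Big\|\sum_ia_i\Big\|_{L^2(\lambda)}+\sum_i\|Ta_i-a_i\|\Big)
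\]
for all $a_i\in L^2(\mu_i)$ of mean zero. If there is none, there is a sequence of tuples for which the left-hand side is $1$ and the bracket on the right tends to $0$. Every weak limit point of $a_i$ is invariant and has mean zero, so $a_i\to0$ weakly. The integral operator with kernel $p_{ij}$ is compact, so $\langle a_i,a_j\rangle_{L^2(\lambda)}\to0$ for $i\neq j$. Hence $\|\sum_ia_i\|\to1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $u(n)=(\rho_1^{(n)},\dots,\rho_k^{(n)})$ and $t_n=\delta_m(u(n))$. The product of the entries of $u(n)$ is $T^nF/F$, so $\eta_m(u(n))\leq2\epsilon$ for all $n$. When $m=0$ we also have $\|T\rho_i^{(n)}-\rho_i^{(n)}\|=\|T^n\rho_i-\rho_i\|\leq2\epsilon$. By Lemma~\ref{lem:gap} there is $C_1\geq1$, depending only on $\lambda$, with
\[
t_n\leq C_1(\epsilon+t_n^2)\qquad(n\geq0).
\]
In particular, $t_n\leq1/(2C_1)$ implies $t_n\leq2C_1\epsilon$. Since $\cU_m(\bY_i)$ is an invariant group and $\rho_i^{(n+1)}=\rho_i^{(n)}\cdot T^n\rho_i$, we also have $t_{n+1}\leq t_n+\sqrt k\,\epsilon$.

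Choose $\epsilon$ with $(2C_1+\sqrt k)\epsilon\leq1/(2C_1)$. As $t_0=0$, induction gives $t_n\leq2C_1\epsilon\leq1/2$ for all $n$. Hence $\|\E(\rho_i^{(n)}|\cZ_m(\bY_i))\|^2\geq3/4$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{The cocycle equation on pro-nilsystems}\label{sec:equation}

\begin{definition}
A cocycle $\rho$ on an ergodic system $\bY$ has \define{degree at most $D$} if, in every ergodic extension $\bX$ of $\bY$, every $f:X\to\SS$ with $\partial f=\rho$ is $\cZ_D(\bX)$-measurable.
\end{definition}

This property passes from $\bY$ to its ergodic extensions. If $\bY$ has order $D$, it depends only on the cohomology class of $\rho$. The purpose of this section is to prove the following result.

\begin{theorem}\label{thm:equation}
Let $\lambda$ be a bounded joining of pro-nilsystems $\bY_1,\dots,\bY_k$ and let $\rho_i$ be a cocycle on $\bY_i$. If
\begin{equation}\label{eq:main}
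TF=\rho_1\cdots\rho_k\,F
\end{equation}
has a non-zero solution $F\in L^2(\lambda)$, then each $\rho_i$ is cohomologous to a cocycle of finite degree.
\end{theorem}

In \eqref{eq:main} the function $|F|$ is invariant. So we may always condition $\lambda$ on $\{F\neq0\}$, replace $F$ by $F/|F|$, and assume that $F$ is $\SS$-valued.

For systems of finite order the proof is an induction on the order, with three ingredients that occupy the next three subsections. First we find translations along which the equation can be differentiated. Next we show that the resulting information lowers the order once we pass to cubes. Finally we check that passing to cubes preserves boundedness of the joining.

\subsection{Translations that preserve every joining}

Let $\bY_1,\dots,\bY_k$ be ergodic of order $m\geq1$, and write $Y_i=Z_i\times A_i$ as in \ref{H4}. The group $A_1\times\dots\times A_k$ acts on $Y_1\times\dots\times Y_k$ and commutes with $T$.

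\begin{lemma}\label{lem:universal}
There is a closed subgroup $M\leq A_1\times\dots\times A_k$ that projects onto each $A_i$ and preserves every joining of $\bY_1,\dots,\bY_k$.
\end{lemma}

\begin{proof}
First consider one system $Y=Z\times A$ and a character $g$ of $A$, viewed as a function on $Y$. We claim that $G=g\otimes\bar g$ is measurable with respect to $\cZ=\cZ_{m-1}(\bY\times\bY)$. The automorphisms $T\times\id$ and $\id\times T$ preserve $\cZ$, and they multiply $G$ by $\cZ$-measurable functions. So $\bar G\,\E(G|\cZ)$ is invariant under both, and is constant. The constant is not zero, because $\|G\|_{U^m}=\|g\|_{U^{m+1}}^2>0$ by \eqref{eq:tensor}. This proves the claim.

Let $\mu=\mu_1\otimes\dots\otimes\mu_k$, and view characters $\chi$ of $A_1\times\dots\times A_k$ as functions on $W=Y_1\times\dots\times Y_k$. Let $\Lambda$ be the group of those $\chi$ that are $\cZ_{m-1}(\mu)$-measurable, and let $M$ be its annihilator. A non-trivial character of $A_i$ is orthogonal to $\cZ_{m-1}(\bY_i)$, so by \ref{H1} it is not in $\Lambda$. Hence $M$ projects onto $A_i$.

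Let $\lambda$ be a joining and suppose that $\E(\chi|\cZ_{m-1}(\lambda))\neq0$. We show that $\chi\in\Lambda$. By \eqref{eq:eigen} there is an invariant set $E$ with $\lambda(E)>0$ such that $1_E\chi$ is $\cZ_{m-1}(\lambda)$-measurable. Consider the system $(W\times W,\lambda\otimes\mu)$, with points $(w,w')$. Each pair $(y_i,y_i')$ has distribution $\mu_i\otimes\mu_i$. By the claim, $\chi(w)\overline{\chi(w')}$ is $\cZ_{m-1}(\lambda\otimes\mu)$-measurable. Hence so is $1_E(w)\chi(w')$. If $\phi\in L^2(\mu)$ is orthogonal to $\cZ_{m-1}(\mu)$, then $\phi(w')$ is orthogonal to $\cZ_{m-1}(\lambda\otimes\mu)$ by \ref{H1}. Therefore $\lambda(E)\langle\chi,\phi\rangle=0$, and $\chi\in\Lambda$.

Now let $a\in M$ and let $b$ be a bounded function on $Z_1\times\dots\times Z_k$. If $\chi\in\Lambda$ then $b\chi$ is invariant under $a$. If $\chi\notin\Lambda$ then $b\chi$ and its translate by $a$ both have integral zero for $\lambda$. These functions determine a joining, so $a$ preserves $\lambda$.
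\end{proof}

\begin{corollary}\label{cor:CL}
Suppose that \eqref{eq:main} has a non-zero solution on a bounded joining of $\bY_1,\dots,\bY_k$. Then for each $i$ there is an open subgroup $A_i'\leq A_i$ such that $\rho_i(ay)/\rho_i(y)$ is cohomologous to a constant for all $a\in A_i'$.
\end{corollary}

\begin{proof}
Assume that $F$ is $\SS$-valued. For $a=(a_1,\dots,a_k)\in M$ we have
\[
\partial\Big(\frac{F\circ a}F\Big)=\prod_i\frac{\rho_i\circ a_i}{\rho_i}.
\]
As $a\to1$ in $M$, the functions $(F\circ a)/F$ and $(\rho_i\circ a_i)/\rho_i$ tend to $1$ in $L^2$. By Proposition~\ref{prop:local} with $m=0$, each $(\rho_i\circ a_i)/\rho_i$ is cohomologous to a constant when $a$ is near $1$. The projection $M\to A_i$ is open, and the elements of $A_i$ with the required property form a group.
\end{proof}

\subsection{Lowering the order on cubes}

\begin{lemma}\label{lem:descent}
Let $\bY$ be ergodic of order $m\geq1$, with $Y=Z\times A$ as in \ref{H4}, and put $d=2m+2$. Let $\rho$ be a cocycle such that $\rho(ay)/\rho(y)$ is cohomologous to a constant for all $a$ in an open subgroup $A'\leq A$. Then on $(Y^{[d]},\mu^{[d]})$ the cocycle $\Delta^d\rho$ is cohomologous to a cocycle $\rho^\flat$ that is a function on $Z^{[d]}$ if $m\geq2$, and is measurable with respect to a finite factor if $m=1$.
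\end{lemma}

\begin{proof}
Identify $\omega\in\{0,1\}^d$ with a subset of $\{1,\dots,d\}$. For $a\in A'$ and $|J|\leq m$, let $a_J$ be the transformation of $Y^{[d]}$ that translates by $a$ at the vertices $\omega\supset J$. These transformations generate an action of the compact group $B=\prod_{|J|\leq m}A'$. The action is free by M\"obius inversion, and it commutes with $T$.

It also preserves $\mu^{[d]}$. Indeed, if a transformation $R$ preserves $\mu^{[l]}$ and commutes with $T$, then $R\times R$ preserves $\mu^{[l+1]}$. Starting from \ref{H4} and permuting coordinates, we see that $\mu^{[d]}$ is invariant under translation on any face of codimension $m$. Every larger face is a disjoint union of such faces.

We next identify the orbits. By \ref{H4}, the alternating product of the $A$-coordinates on $Y^{[m]}$, divided by $\Theta$, is an invariant function. So it takes the same value on the two halves of $\mu^{[m+1]}$-almost every point. By \ref{H2}, there is thus a conull subset of $Y^{[d]}$ on which the alternating product of the $A$-coordinates over each $(m+1)$-dimensional face is a function of the $Z$-coordinates. Two points of this set with the same $Z$-coordinates differ by a map $\{0,1\}^d\to A$ whose alternating product over each such face is trivial. By M\"obius inversion this map is $\omega\mapsto\prod_{J\subset\omega,\,|J|\leq m}c_J$ for some $c_J\in A$. If $m\geq2$ then $A'=A$ by connectedness, so $B$-invariant functions are functions on $Z^{[d]}$. If $m=1$ then $Z$ is a point and $A'$ has finite index, so finitely many $B$-orbits carry $\mu^{[d]}$. It therefore suffices to make $\rho^\flat$ invariant under $B$.

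Call $\phi:Y\to\SS$ a \emph{lift} of $a\in A'$ if $\rho(ay)/\rho(y)$ is a constant multiple of $\partial\phi(y)$. Two lifts of $a$ differ by an eigenfunction. If $\phi_a$ and $\phi_b$ are lifts of $a$ and $b$, then $\phi_a(by)\phi_b(y)$ is a lift of $ab$. Choose $\phi_a$ measurably in $a$, using the Jankov--von Neumann selection theorem, and define transformations of $Y^{[d]}\times\SS$ by
\[
V_{a,J}(\by,t)=\Big(a_J\by,\ t\prod_{\omega\supset J}\mathcal C^{|\omega|}\phi_a(y_\omega)\Big).
\]
If $\psi$ is an eigenfunction then $\psi\otimes\bar\psi$ is invariant. So the alternating product of $\psi$ over any face of dimension at least $2$ equals $1$ almost everywhere. Consequently $V_{a,J}$ does not depend on the choice of lift, and $V_{a,J}V_{b,J}=V_{ab,J}$. Moreover, $V_{a,J}$ commutes with $V_{b,J'}$. Indeed, their commutator multiplies $t$ by the alternating product of the eigenfunction
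\[
\frac{\phi_a(by)\phi_b(y)}{\phi_b(ay)\phi_a(y)}
\]
over the face $\{\omega\supset J\cup J'\}$, and this face has dimension at least $d-2m=2$.

We thus obtain a measurable action $(\by,t)\mapsto(b\by,\Psi(b,\by)t)$ of $B$. The constants in the definition of a lift cancel in alternating products, so
\begin{equation}\label{eq:commute}
\frac{\Delta^d\rho(b\by)}{\Delta^d\rho(\by)}=\frac{\Psi(b,T\by)}{\Psi(b,\by)}\qquad(b\in B).
\end{equation}
Since $B$ is compact and acts freely, there is an $\SS$-valued function $\Phi$ with $\Psi(b,\by)=\Phi(b\by)/\Phi(\by)$ for almost every $(b,\by)$. To see this, write points as $bs$ with $s$ in a Borel cross-section, and put $\Phi(bs)=\Psi(bb_0^{-1},b_0s)$. By Fubini's theorem almost every $b_0$ will do. Now \eqref{eq:commute} shows that $\rho^\flat=\Delta^d\rho/\partial\Phi$ is invariant under $B$.
\end{proof}

\subsection{Cubes of a bounded joining}

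\begin{lemma}\label{lem:cubes}
Let $\lambda$ be a bounded joining of ergodic systems $\bY_1,\dots,\bY_k$ and let $d\geq1$. There is a probability measure $P$ on the space of probability measures $\nu$ on $Y_1^{[d]}\times\dots\times Y_k^{[d]}$, with marginals denoted $\nu_i$, such that:
\begin{enumerate}[label=(\roman*),nosep]
\item almost every $\nu$ is a bounded joining of the systems $(Y_i^{[d]},T,\nu_i)$, and its marginal at each vertex of the cube is $\lambda$;
\item for each $i$, the formula $\mu_i^{[d]}=\int\nu_i\intd P(\nu)$ holds and is the ergodic decomposition of $\mu_i^{[d]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\lambda_h$ as in \ref{H3}, let $P$ be a weak$^*$ limit point of the measures $H^{-d}\sum_{h\in\{1,\dots,H\}^d}\delta_{\lambda_h}$. Each $\lambda_h$ is invariant and has marginal $\lambda$ at each vertex. Its projection to $Y_i^{[d]}\times Y_j^{[d]}$ is at most $C_0(\mu_i)_h\otimes(\mu_j)_h$. These conditions are closed, which gives (i).

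The formula in (ii) follows from \ref{H3}. Let $\Phi$ be continuous on $Y_i^{[d]}$ and put $\Phi_N=\frac1N\sum_{n=1}^NT^n\Phi$. Then
\[
\int\Big\|\Phi_N-\int\Phi\intd\nu_i\Big\|_{L^2(\nu_i)}^2\intd P(\nu)=\|\Phi_N\|^2_{L^2(\mu_i^{[d]})}-\int\Big|\int\Phi\intd\nu_i\Big|^2\intd P(\nu).
\]
The right-hand side tends to $0$ by the mean ergodic theorem and \eqref{eq:second}. Letting $\Phi$ run through a countable dense set, we see that $\nu_i$ is almost surely ergodic.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equation}}

Define $D(0)=1$ and $D(m)=D(m-1)+2m+2$, so that $D(m-1)\geq m$.

\begin{proposition}\label{prop:finite}
Let $\bY_1,\dots,\bY_k$ be ergodic of order $m\geq1$. If \eqref{eq:main} has a non-zero solution on some bounded joining of them, then each $\rho_i$ has degree at most $D(m)$.
\end{proposition}

\begin{proof}
We use induction on $m$. Assume that $F$ is $\SS$-valued and put $d=2m+2$. By Corollary~\ref{cor:CL} and Lemma~\ref{lem:descent},
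\begin{equation}\label{eq:flat}
\Delta^d\rho_i=\rho_i^\flat\,\partial\Phi_i
\end{equation}
almost everywhere for $\mu_i^{[d]}$, with $\rho_i^\flat$ as in that lemma. We claim that $\Delta^d\rho_i$ has degree at most $D(m-1)$ on almost every ergodic component of $\mu_i^{[d]}$. These components have order $m\leq D(m-1)$, so we are free to change the cocycle within its cohomology class.

If $m=1$ then $\rho_i^\flat$ lives on a finite cyclic factor of the component. It is therefore cohomologous to a constant, and constants have degree at most $1$.

Suppose that $m\geq2$, and let $\nu$ be typical for the measure $P$ of Lemma~\ref{lem:cubes}. Then \eqref{eq:flat} holds almost everywhere for $\nu_i$, and \eqref{eq:main} holds at each vertex. So $F^\flat=\Delta^dF/(\Phi_1\cdots\Phi_k)$ satisfies $\partial F^\flat=\rho_1^\flat\cdots\rho_k^\flat$ almost everywhere for $\nu$. Let $\cB$ be the factor of $\nu$ generated by the $Z_i^{[d]}$. Consider the functions $b\,g_1\cdots g_k$, where $b$ is bounded and $\cB$-measurable and $g_i$ is a character of $A_i^{\{0,1\}^d}$. They span a dense subspace of $L^2(\nu)$, so we can choose the $g_i$ with
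\[
F'=\E_\nu(F^\flat\,\overline{g_1\cdots g_k}\,|\,\cB)\neq0.
\]
Each $\partial g_i$ is a function on $Z_i^{[d]}$, and
\[
TF'=\Big(\prod_i\frac{\rho_i^\flat}{\partial g_i}\Big)F'.
\]
This is an instance of \eqref{eq:main} on a bounded joining of the systems $Z_i^{[d]}$, equipped with the images of the $\nu_i$. These systems are ergodic of order $m-1$. By induction $\rho_i^\flat/\partial g_i$ has degree at most $D(m-1)$. With Lemma~\ref{lem:cubes}(ii), this proves the claim.

Now let $\bX=(X,T,\mu)$ be an ergodic extension of $\bY_i$ and let $\partial f=\rho_i$. The ergodic decomposition of $\mu^{[d]}$ projects to that of $\mu_i^{[d]}$, and $\partial\Delta^df=\Delta^d\rho_i$. By the claim, on almost every ergodic component of $\mu^{[d]}$ the $\SS$-valued function $\Delta^df$ is $\cZ_{D(m-1)}$-measurable. So its $U^s$ seminorm there is positive, where $s=D(m-1)+1$. By \ref{H2} and the identity $(\mu^{[d]})^{[s]}=\mu^{[d+s]}$,
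\[
\|f\|_{U^{d+s}}^{2^{d+s}}=\|\Delta^df\|_{U^s}^{2^s}>0.
\]
As $d+s=D(m)+1$, we get $\E(f|\cZ_{D(m)}(\bX))\neq0$. Since $\rho_i$ is $\cZ_{D(m)}(\bX)$-measurable, \eqref{eq:eigen} and ergodicity show that $f$ is too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equation}]
Assume that $F$ is $\SS$-valued, and let $\epsilon$ be given by Proposition~\ref{prop:local}. The factors $\cZ_m(\bY_i)$ generate $\bY_i$, so the factors $\cZ_m(\lambda)$ generate the joining. Since $\epsilon$ does not depend on $m$, the hypotheses of that proposition hold for some $m\geq1$. Hence $\rho_i=\rho_i'\,\partial\phi_i$ with $\rho_i'\in\cU_m(\bY_i)$.

The function $F/(\phi_1\cdots\phi_k)$ solves \eqref{eq:main} for the cocycles $\rho_i'$. For large $m'\geq m$ its conditional expectation on $\bigvee_i\cZ_{m'}(\bY_i)$ is non-zero and solves the same equation. Apply Proposition~\ref{prop:finite} to the systems $\cZ_{m'}(\bY_i)$.
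\end{proof}

\section{Relative independence for measurably distal systems}\label{sec:main}

Let $\lambda$ be a pairwise independent joining of ergodic systems $\bX_1,\dots,\bX_k$. In this section we abbreviate $\cZ^i=\cZ_\infty(\bX_i)$ and put
\[
\cW=\cZ^1\vee\dots\vee\cZ^k,\qquad\cW'=\cW\vee\cZ_0(\lambda).
\]
Both factors are contained in $\cZ_\infty(\lambda)$. Relative independence over the $\cZ^i$ is equivalent to the validity of
\begin{equation}\label{eq:goal}
\E\Big(\prod_{i\in S}f_i\,\Big|\,\cW\Big)=\prod_{i\in S}\E(f_i|\cZ^i)
\end{equation}
for all $S\subset\{1,\dots,k\}$ and all bounded $f_i$ on $X_i$.

\begin{lemma}\label{lem:pairs}
Identity \eqref{eq:goal} holds when $|S|\leq2$. In this case it also holds with $\cW'$ in place of $\cW$.
\end{lemma}

\begin{proof}
Suppose that $\E(f_i|\cZ^i)=0$ and $j\neq i$. By pairwise independence and \eqref{eq:tensor}, all the seminorms of $f_i\otimes f_j$ vanish. So this function is orthogonal to $\cZ_\infty(\lambda)$ by \ref{H1}. The general case follows by linearity.
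\end{proof}

\subsection{Compact extensions of pro-nilsystems}

\begin{lemma}\label{lem:group}
Let $M$ be a closed subgroup of a product $K_1\times\dots\times K_k$ of compact groups, $k\geq2$, that projects onto $K_i\times K_j$ for all $i\neq j$. If $M$ is proper, then it lies in the kernel of a non-trivial continuous homomorphism to $\SS$.
\end{lemma}

\begin{proof}
Let $S$ be a minimal set of indices for which the projection $M_S$ is a proper subgroup of $K_S=\prod_{i\in S}K_i$. Then $|S|\geq3$. Take distinct $i,j,l\in S$. By minimality, $M_S$ contains elements supported on $\{i,j\}$ and elements supported on $\{i,l\}$, in both cases with arbitrary $i$-th coordinate. Their commutators are supported on $\{i\}$. So $M_S$ contains the commutator subgroup of $K_S$, and $K_S/M_S$ is a non-trivial compact abelian group. Take a non-trivial character of it.
\end{proof}

\begin{proposition}\label{prop:compact}
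If each $\bX_i$ is a compact extension of $\cZ^i$, then $\lambda$ is relatively independent over $\cZ^1,\dots,\cZ^k$.
\end{proposition}

\begin{proof}
By \ref{C2}, $\bX_i$ is a factor of an ergodic group extension $\widetilde\bX_i$ of $\cZ^i$, and $\widetilde\bX_i$ is also a group extension of $\cZ_\infty(\widetilde\bX_i)$. The relatively independent extension of $\lambda$ to the $\widetilde\bX_i$ is pairwise independent. By \ref{H1} it is enough to prove the proposition for this extension. So we may assume that $X_i=Z_i\times K_i$ and $T(z,t)=(Tz,\sigma_i(z)t)$, where $Z_i$ represents $\cZ^i$.

Let $\chi=\chi_1\otimes\dots\otimes\chi_k$ be a continuous homomorphism from $K=K_1\times\dots\times K_k$ to $\SS$, viewed as a function on the joining. Suppose that $\E(\chi|\cW')\neq0$. Then $F=\E(\psi\chi|\cW)\neq0$ for some bounded invariant function $\psi$. This $F$ solves \eqref{eq:main} for the cocycles $\rho_i=\chi_i\circ\sigma_i$. By Theorem~\ref{thm:equation} we can write $\rho_i=\rho_i'\,\partial\phi_i$, where $\rho_i'$ has finite degree and $\phi_i$ is a function on $Z_i$. On $\bX_i$ we have $\partial(\chi_i/\phi_i)=\rho_i'$, so $\chi_i$ is $\cZ^i$-measurable. This forces $\chi_i$ to be trivial. Thus
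\begin{equation}\label{eq:nochar}
\E(\chi|\cW')=0\quad\text{for each of the countably many non-trivial }\chi.
\end{equation}

Conditioning on $\cW'$ amounts to choosing an ergodic component of $\lambda$ and disintegrating it over $Z_1\times\dots\times Z_k$. By \ref{C2}, almost every conditional measure is therefore Haar measure on a coset of some closed subgroup $M\leq K$. Almost surely, $M$ projects onto every $K_i\times K_j$ by Lemma~\ref{lem:pairs}, and no non-trivial $\chi$ is trivial on $M$ by \eqref{eq:nochar}. So $M=K$ by Lemma~\ref{lem:group}, which gives \eqref{eq:goal}.
\end{proof}

\subsection{Distal extensions}

The following lemma is needed only for Theorem~\ref{thm:general}. It is a relative form of a standard Cauchy--Schwarz argument about PID systems (cf.\ \cite{dJR87}).

\begin{lemma}\label{lem:pid}
Let $\cY,\cB',\cB''$ be factors of a system, and suppose that $\cB'$ and $\cB''$ are conditionally independent over a common factor $\cW$. If $\cY$ is PID and is independent of each of $\cB'$ and $\cB''$, then it is independent of $\cB'\vee\cB''$.
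\end{lemma}

\begin{proof}
Let $y,b',b'',w$ be the corresponding factor maps. Sample $w$. Given $w$, sample two copies $b_0',b_1'$ of $b'$ and two copies $b_0'',b_1''$ of $b''$, all independently. Given all of these, sample $y_{pq}$ for $p,q\in\{0,1\}$ independently, using the conditional distribution of $y$ given $(b',b'')=(b_p',b_q'')$. The four points $y_{pq}$ form a self-joining of $\cY$.

Any two of them are conditionally independent given one of $b_p'$, $b_q''$ or $w$, and each of the two is independent of this conditioning variable. So the self-joining is pairwise independent, and hence is the product. Let $f$ be a bounded real function of $y$ with mean zero, and write $\E(f|\cB'\vee\cB'')=\phi(b',b'')$. Then
\[
0=\E\prod_{p,q}f(y_{pq})=\E\prod_{p,q}\phi(b_p',b_q'').
\]
The last expression is the mean over $w$ of $\|\phi_w^*\phi_w\|_{\mathrm{HS}}^2$, where $\phi_w$ is the operator with kernel $\phi$ on the fibre over $w$. Hence $\phi=0$.
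\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:general}]
Put $\cK_i=\cK(\cX_i|\cZ^i)$. The pro-nilfactor of $\cK_i$ is $\cZ^i$. So by Proposition~\ref{prop:compact}, identity \eqref{eq:goal} holds whenever each $f_i$ is $\cK_i$-measurable.

We prove \eqref{eq:goal} in general by induction on $|S|$. By Lemma~\ref{lem:pairs} we may take $|S|\geq3$. After relabelling, $1\in S$ and $\bX_1$ is a distal extension of a PID factor $\cY$, by way of a tower $(\cD_\alpha)$. Let $S'=S\setminus\{1\}$ and $\cB=\cW\vee\bigvee_{j\in S'}\cX_j$. We show by transfinite induction that
\begin{equation}\label{eq:tower}
\cD_\alpha\vee\cW\text{ and }\cB\text{ are conditionally independent over }\cW.
\end{equation}
At the top of the tower, this and \eqref{eq:goal} for $S'$ give \eqref{eq:goal} for $S$.

Consider $\alpha=0$, where there is nothing to prove if $\cY$ is trivial. Pick $j\in S'$, and let $\cB'=\cW\vee\cX_j$ and $\cB''=\cW\vee\bigvee_{l\in S'\setminus\{j\}}\cX_l$. Being weakly mixing, $\cY$ has trivial pro-nilfactor. So \eqref{eq:goal} for the proper subsets of $S$ gives the hypotheses of Lemma~\ref{lem:pid}. Hence $\cY$ is independent of $\cB$, and \eqref{eq:tower} follows. At limit ordinals \eqref{eq:tower} follows from the martingale theorem.

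Now assume \eqref{eq:tower} for $\alpha$. We must show that
\begin{equation}\label{eq:step}
\E(g|\cD_{\alpha+1}\vee\cW)=\E(g|\cW)
\end{equation}
for $g=\prod_{j\in S'}f_j$. By linearity we may assume that each $f_j$ is either $\cK_j$-measurable or orthogonal to $\cK_j$.

Suppose first that every $f_j$ is $\cK_j$-measurable. We check that $\E(f_1g|\cW)=\E(f_1|\cW)\E(g|\cW)$ for all bounded $f_1$ on $X_1$, which implies \eqref{eq:step}. If $f_1$ is $\cK_1$-measurable, this was noted at the start of the proof. If $f_1$ is orthogonal to $\cK_1$, then it is weakly mixing over $\cZ^1$, and hence over $\cW$ by Lemma~\ref{lem:pairs}. By \ref{C1} it is then orthogonal to $\cW\vee\bigvee_{j\in S'}\cK_j$, so both sides vanish.

Suppose instead that some $f_j$ is orthogonal to $\cK_j$, and so is weakly mixing over $\cZ^j$. By \eqref{eq:tower} for $\alpha$ and \eqref{eq:goal} for $S'$,
\[
\E(\bar g\cdot T^ng\,|\,\cD_\alpha\vee\cW)=\E(\bar g\cdot T^ng\,|\,\cW)=\prod_{l\in S'}\E(\bar f_l\cdot T^nf_l\,|\,\cZ^l).
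\]
Thus $g$ is weakly mixing over $\cD_\alpha\vee\cW$. The factor $\cD_{\alpha+1}\vee\cW$ is a compact extension of $\cD_\alpha\vee\cW$, so by \ref{C1} both sides of \eqref{eq:step} vanish.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:berg}]
By Theorem~\ref{thm:berg} every joining is pairwise independent. So by Theorem~\ref{thm:main} it is determined by its restriction to the pro-nilfactors. Conversely, any joining of the pro-nilfactors has a relatively independent extension.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
(i) By Theorem~\ref{thm:main} the factor $\cZ_\infty(\bX)$ has the stated property. Let $\cY$ be another such factor. By \ref{H3} and the mean ergodic theorem, each $\mu^{[d]}$ is a pairwise independent self-joining. So $\E(f|\cY)=0$ implies $\|f\|_{U^d}=0$ for all $d$, whence $\cZ_\infty(\bX)\subset\cY$.

(ii) The three systems are pairwise independent inside $\bY_1\times\bY_2$. By Theorem~\ref{thm:main}, a bounded function on $X$ that is orthogonal to $\cZ_\infty(\bX)$ is orthogonal to all functions $g_1\otimes g_2$. It is therefore zero.
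\end{proof}

\subsection{Some examples}\label{sec:examples}

\begin{example}
All steps are needed, even for three pairwise disjoint systems. Let $\bX_\alpha$ be the torus $(\mathbb R/\Z)^\N$ with Haar measure and the map
\[
(x_1,x_2,x_3,\dots)\mapsto(x_1+\alpha,\ x_2+x_1,\ x_3+x_2,\ \dots).
\]
If $1,\alpha,\beta$ are rationally independent, the distribution of $(x,y,x+y)$ is a pairwise independent joining of the ergodic distal systems $\bX_\alpha$, $\bX_\beta$ and $\bX_{\alpha+\beta}$. The function $f(x)=e^{2\pi ix_{m+1}}$ is orthogonal to $\cZ_m$, but $f\otimes f\otimes\bar f$ has integral $1$.
\end{example}

\begin{example}
Three exceptional systems cannot be allowed. The Bernoulli shift on $(\Z/2\Z)^\Z$ has trivial pro-nilfactor, and the distribution of $(x,y,x+y)$ is a pairwise independent self-joining other than the product.
\end{example}

\begin{example}\label{ex:zech}
No fixed seminorm controls pairwise independent joinings uniformly, even among systems of order $1$. Let $q=2^n\geq4$, let $\gamma$ generate the multiplicative group of the field with $q$ elements, and let $\psi$ be a non-trivial additive character. Consider the rotation by $1$ on $\Z/(q-1)\Z$ and the function $f(y)=\psi(\gamma^y)$.

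Let $\lambda$ give mass $(q-1)^{-2}$ to each solution of $\gamma^{y_1}+\gamma^{y_2}+\gamma^{y_3}=0$ and to each diagonal triple $(y,y,y)$. This is a pairwise independent self-joining, and $\int f\otimes f\otimes f\intd\lambda\geq1-2/(q-1)$. On the other hand,
\[
\prod_{\omega\in\{0,1\}^d}f(y+\omega\cdot h)=\psi\Big(\gamma^y\prod_{l=1}^d(1+\gamma^{h_l})\Big)
\]
has mean $-1/(q-1)$ in $y$ unless some $h_l=0$. So $\|f\|_{U^d}^{2^d}\leq d/(q-1)$, which tends to $0$ as $n\to\infty$.
\end{example}

\section{Proof of Theorem~\ref{thm:pointwise}}\label{sec:pointwise}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Assume that $|f_i|\leq1$, and put $g_i=\E(f_i|\cZ_\infty(\bX_i))$. By the structure theorem of \cite{HK05}, for each $r\in\N$ there is a function $g_{i,r}$, lifted from a continuous function on a nilsystem factor of $\bX_i$, with $|g_{i,r}|\leq1$ and $\|g_i-g_{i,r}\|_1\leq1/r$. Let $\mathcal F_i$ be the countable family consisting of $f_i$, $g_i$, the $g_{i,r}$, and a dense subset of the unit ball of $C(X_i)$. Take versions bounded by $1$ everywhere. Let $X_i'$ be the set of generic points for $\mu_i$ along whose orbits the factor maps just chosen are equivariant, and at which Birkhoff's theorem holds for $|\phi-\phi'|$ for all $\phi,\phi'\in\mathcal F_i$. This set is conull.

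Fix $x_i\in X_i'$, and write
\[
A_N(\phi_1,\dots,\phi_k)=\frac1N\sum_{n=1}^N\phi_1(T_1^nx_1)\cdots\phi_k(T_k^nx_k).
\]
By the choice of $X_i'$, for $\phi_i,\phi_i'\in\mathcal F_i$ we have
\begin{equation}\label{eq:approx}
\limsup_{N\to\infty}|A_N(\phi_1,\dots,\phi_k)-A_N(\phi_1',\dots,\phi_k')|\leq\sum_i\|\phi_i-\phi_i'\|_1.
\end{equation}
Suppose that the empirical measures of the orbit of $(x_1,\dots,x_k)$ converge to $\lambda$ along some subsequence. Then $\lambda$ is a joining. Approximating by continuous functions and using \eqref{eq:approx}, we find that $A_N(\phi_1,\dots,\phi_k)\to\int\phi_1\otimes\dots\otimes\phi_k\intd\lambda$ along this subsequence for all $\phi_i\in\mathcal F_i$. By Theorems~\ref{thm:berg} and \ref{thm:main}, the integrals for $(f_i)$ and for $(g_i)$ are equal. Since the subsequence was arbitrary,
\[
A_N(f_1,\dots,f_k)-A_N(g_1,\dots,g_k)\to0.
\]

A product of nilsystems is a nilsystem, and in a nilsystem the ergodic averages of a continuous function converge at every point (see \cite{Lei05}). So $A_N(g_{1,r},\dots,g_{k,r})$ converges for each $r$. By \eqref{eq:approx}, so does $A_N(g_1,\dots,g_k)$.
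\end{proof}

\section{Some open questions}\label{sec:questions}

Theorem~\ref{thm:main} suggests how the question of del Junco and Rudolph should be posed without weak mixing.

\begin{question}
Is every pairwise independent joining of ergodic systems of zero entropy relatively independent over the pro-nilfactors?
\end{question}

In the distal case, one might hope that only the pairs involving one given system matter.

\begin{question}
Consider a joining of ergodic distal systems $\bX,\bY_1,\dots,\bY_k$ in which $\bX$ is independent of each $\bY_j$. Is $\bX$ conditionally independent of $\cY_1\vee\dots\vee\cY_k$ over $\cZ_\infty(\bX)$?
\end{question}

The results of \cite{MRR23} hold for all countable groups. The proof of Proposition~\ref{prop:local}, however, is an induction along a generator of $\Z$.

\begin{question}
Does Theorem~\ref{thm:main} have an analogue for actions of every finitely generated group?
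\end{question}

\end{document}
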